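\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Kr}{\mathcal{K}_{\mathrm{rat}}}

\begin{document}

\title[Rational surfaces of Picard number one with large volume]{Singular rational surfaces of Picard number one with ample canonical divisor of large volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rational surfaces of Picard number $1$ with ample canonical divisor found by Koll\'ar and by Hwang and Keum all have $K^2<1$. Starting from a Halphen surface, we construct a two-parameter series of such surfaces with one cyclic singularity and with $K^2$ tending to $3$. A non-rational variant has $K^2$ tending to $5$. Both limits are optimal: the largest accumulation point of accumulation points of $K^2$ is $3$ for rational $\Q$-homology projective planes with quotient singularities and ample canonical divisor, and it is $5$ without the rationality assumption.
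\end{abstract}

\maketitle

\section{Introduction}

In this paper a \emph{$\Q$-homology projective plane} is a normal projective surface $S$ with at most quotient singularities and with $b_2(S)=1$. When $K_S$ is ample, the orbifold Bogomolov--Miyaoka--Yau inequality bounds the volume $K_S^2$. Along a sequence of such surfaces with singularities of unbounded order, it allows $K_S^2$ to tend to any number up to $6$. The rational examples in the literature are far from this bound.

The first ones are due to Koll\'ar \cite{Kol}. He contracted two curves on the weighted hypersurface
$$x_1^{a_1}x_2+x_2^{a_2}x_3+x_3^{a_3}x_4+x_4^{a_4}x_1=0$$
and observed that $K^2\to1$ as $\min a_i\to\infty$. Hwang and Keum \cite{HK12} obtained series with one, two and three cyclic singularities from configurations of plane curves. Their series with two singularities contains Koll\'ar's, by a theorem of Urz\'ua and Y\'a\~nez \cite{UY}. All these surfaces have $K^2<1$ (see Remark \ref{barrier}). Alexeev and Liu \cite{AL1} studied all the surfaces of Picard number $1$ that arise from four general lines $L_i$. Their volumes are at most $(K_{\PP^2}+\sum L_i)^2=1$. We know of no earlier rational example with $K^2>1$.

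Our first result raises the limit from $1$ to $3$. As in \cite{HK12}, the symbol $2*k$ in a Hirzebruch--Jung continued fraction stands for $k$ entries equal to $2$.

\begin{theorem}\label{main}
For all integers $a,b\ge1$ there is a rational $\Q$-homology projective plane $S=S_3(a,b)$ with $K_S$ ample whose only singularity is cyclic of type
$$[2*(a-1),\,3,\,5,\,a+1,\,3,\,b+2,\,2*7,\,3,\,2*(b-1)].$$
It has the following properties.
\begin{enumerate}
\item $3-\frac1a-\frac1b<K_S^2<3$.
\item If $\gcd(3a+2,b+1)=1$, then the smooth locus $S^0$ is simply connected.
\end{enumerate}
\end{theorem}

\begin{remark}
Proposition \ref{volume} gives $K_S^2$ exactly. Already $S_3(1,1)$ has $K^2=3249/1771$.
\end{remark}

Four more series come from the same construction.

\begin{theorem}\label{others}
For all integers $a,b\ge1$ there are $\Q$-homology projective planes with ample canonical divisor and with exactly the following singularities:
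$$\begin{array}{ll}
S_2(a,b):&[2*(a-1),4,3,a+1,2,b+2,2*6,3,2*(b-1)],\\
S_2'(a,b):&[2*(a-1),5,a+1,2,b+2,2*6,3,2*(b-1)]\ \text{ and }\ [2],\\
S_4(a,b):&[2*(a-1),4,3,a+1,4,b+2,2*6,3,2*(b-1)],\\
S_5(a,b):&[2*(a-1),3,2*3,a+2,5,b+2,2*3,3,2*(b-1)].
\end{array}$$
A surface with subscript $m$ satisfies $m-\frac1a-\frac1b<K^2<m$. It is rational if $m=2$, and its resolution has Kodaira dimension $1$ if $m=4,5$.
\end{theorem}

Next we show that the limits $3$ and $5$ are the best possible. Let $\K$ be the set of the numbers $K_S^2$, where $S$ runs over all $\Q$-homology projective planes with $K_S$ ample. Let $\Kr\subset\K$ be the subset given by rational surfaces. A \emph{double accumulation point} of a set is an accumulation point of the set of its accumulation points.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item The largest double accumulation point of $\Kr$ is $3$.
\item The largest double accumulation point of $\K$ is $5$.
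\end{enumerate}
\end{theorem}

\begin{remark}
Neither the number nor the type of the quotient singularities is restricted here. The set $\K$ is bounded and satisfies the descending chain condition \cite{Ale}. So the theorem implies that $\Kr$ has only finitely many accumulation points above $3$, and that $\K$ has only finitely many above $5$.
\end{remark}

The examples of \cite{HK12} were motivated by the algebraic Montgomery--Yang problem, which Jo, Park and Park have now solved \cite{JPP}. For the volume, Theorem \ref{sharp} does not exclude isolated surfaces or one-parameter series beyond $3$, and we leave the following open.

\begin{question}
Is $K_S^2<3$ for every rational $\Q$-homology projective plane with $K_S$ ample?
\end{question}

Several ingredients come from earlier work. Opening a cycle of rational curves by repeated blow-ups is the method of \cite{HK12}. Our elliptic surfaces are logarithmic transforms in the sense of Kodaira, obtained by twisting a base change by a section. In degree $2$ such a twist was used by Sch\"utt \cite{Sch} for Gorenstein $\Q$-homology projective planes. The proof of Theorem \ref{sharp} uses $(-1)$-curves of small degree, as does \cite{HK13}, and describes limits of volumes by log canonical pairs, in the spirit of \cite{AL2}.

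\medskip
All varieties are complex.

\section{Preliminaries}

Let $X$ be a $\Q$-homology projective plane, $f:Y\to X$ its minimal resolution, and $D$ the reduced exceptional divisor, with $L$ components. Then $e(X)=3$, $p_g(Y)=q(Y)=0$ and $K_Y^2=9-L$. The local fundamental group at $p\in X$ is denoted by $G_p$.

\begin{notation}
For a component $A$ of $D$, let $\alpha(A)\in(0,1]$ be its log discrepancy, so that
$$f^*K_X=K_Y+\sum_A(1-\alpha(A))A.$$
Let $(\beta(A,A'))$ be the inverse of the matrix $(-AA')$. Its entries are non-negative. Put $\beta(A)=\beta(A,A)$. For a chain $A_1,\dots,A_l$ with $A_j^2=-n_j$, write $|[n_1,\dots,n_l]|$ for the determinant of $(-A_jA_k)$, and put
$$u_j=|[n_1,\dots,n_{j-1}]|,\qquad v_j=|[n_{j+1},\dots,n_l]|,\qquad u_1=v_l=1.$$
\end{notation}

Over a cyclic singularity of order $n$ we have the standard formulas
\begin{equation}\label{cyc}
\beta(A_j,A_k)=\frac{u_jv_k}{n}\ \ (j\le k),\qquad
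\alpha(A_j)=\frac{u_j+v_j}{n}=\beta(A_j)\Big(\frac1{u_j}+\frac1{v_j}\Big).
\end{equation}
A non-cyclic quotient singularity with more than $8$ exceptional curves is dihedral. Its exceptional divisor is a chain $A_1,\dots,A_l$ together with two $(-2)$-curves $T$ meeting $A_1$, and
\begin{equation}\label{dih}
\alpha(A_j)=\frac{\beta(A_j)}{v_j},\qquad \alpha(T)=\frac12+\frac{\beta(A_1)}{2v_1},\qquad \beta(T)=\frac12+\frac{\beta(A_1)}4.
\end{equation}
For the first formula, contract all these curves except $A_j$. Then $A_j^2=-1/\beta(A_j)$, and $(K+A_j)A_j=-1/v_j$ by adjunction. The other two follow by intersecting with $T$.

\begin{lemma}\label{bark}
Let $B\subset X$ be a reduced curve, possibly empty. Let $g:Y'\to X$ be a resolution such that the union $\Delta$ of $g^{-1}(B)$ and the exceptional curves has normal crossings. Write $g^*(K_X+B)=K_{Y'}+\Delta-\sum\alpha_AA$, the sum being over the exceptional curves. Then
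$$(K_X+B)^2=(K_{Y'}+\Delta)^2+\sum_A\alpha_A\big(2-A(\Delta-A)\big).$$
If $E$ is a $(-1)$-curve with $E\Delta=2$, then $(K_{Y'}+\Delta+E)^2=(K_{Y'}+\Delta)^2+1$.
\end{lemma}

\begin{proof}
We have $(K_X+B)^2=g^*(K_X+B)(K_{Y'}+\Delta)$ and $(K_{Y'}+\Delta)A=-2+A(\Delta-A)$. The last assertion follows from $(K_{Y'}+\Delta)E=1$.
\end{proof}

If all the singularities are cyclic, then the lemma and the equality $K_Y^2=9-L$ give
\begin{equation}\label{Ksq}
K_X^2=9+\sum_A(-A^2-3)-\sum_{p\in\operatorname{Sing}X}\big(2-\alpha(A_{1,p})-\alpha(A_{l_p,p})\big),
\end{equation}
where $A_{1,p}$ and $A_{l_p,p}$ are the ends of the chain over $p$.

\begin{remark}\label{barrier}
The integer $9+\sum(-A^2-3)$ equals $1$ for all the series of \cite{Kol} and \cite{HK12}, as one reads off from their singularities. This is why they have $K^2<1$.
\end{remark}

We use the Bogomolov--Miyaoka--Yau inequality in the following form.

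\begin{theorem}[see {\cite[Theorem 0.1]{Lan}}]\label{bmy}
Let $B\subset X$ be a reduced curve, possibly empty, such that $(X,B)$ is log canonical and $K_X+B$ is ample. Then
$$(K_X+B)^2\le3\Big(e(X\setminus B)-\sum_{p\notin B}\Big(1-\frac1{|G_p|}\Big)\Big).$$
\end{theorem}

We also need the height formula \cite[\S11]{SS}. Let $P\ne O$ be a torsion section of a relatively minimal elliptic surface with zero section $O$ and with $\chi=\chi(\mathcal O)>0$. Then $P$ is disjoint from $O$, and
\begin{equation}\label{height}
2\chi=\sum_F\operatorname{contr}_F(P).
\end{equation}
A fibre $F$ contributes $0$ if $P$ and $O$ meet the same component. A fibre of type $I_N$ contributes $k(N-k)/N$ if they meet components $k$ steps apart.

\section{Construction of $S_m(a,b)$}

There are rational elliptic surfaces with a section whose singular fibres are $I_8I_2I_1I_1$, $I_9I_1I_1I_1$ and $I_5I_5I_1I_1$. Their Mordell--Weil groups are $\Z/4$, $\Z/3$ and $\Z/5$, respectively \cite{Bea,MP}. Take one of them, $J\to\PP^1$, together with a section $P$ of order $m$ and a coordinate $t$ such that the fibres over $0$ and $\infty$ have types $I_d$ and $I_{d'}$, according to the following table.
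$$\begin{array}{c|c|c|c|c|c|c}
&m&(d,d')&\text{other singular fibres}&r&\Gamma&x\\ \hline
S_2&2&(2,8)&I_1,I_1&2&[3,3]&2a+1\\
S_2'&2&(1,8)&I_2,I_1&2&[4]&2a+1\\
S_3&3&(1,9)&I_1,I_1&3&[2,5]&3a+2\\
S_4&4&(2,8)&I_1,I_1&2&[3,3]&2a+1\\
S_5&5&(5,5)&I_1,I_1&1&[2*4]&a+1
\end{array}$$
By \eqref{height}, a non-zero section meets the components $(0,4)$ or $(1,\pm2)$ of $(I_2,I_8)$, the component $\pm3$ of $I_9$, and non-identity components of both fibres $I_5$. So the $m$ multiples of $P$ meet distinct components over $\infty$, and exactly $r$ of them meet the identity component over $0$. The last two columns will be explained below.

\begin{lemma}\label{twist}
There are a relatively minimal elliptic surface $Z\to\PP^1$ with $p_g=q=0$ and a smooth rational curve $C\subset Z$ of degree $m$ over $\PP^1$ with the following properties.
\begin{enumerate}
\item The fibres over $0$ and $\infty$ are $\frac mrF_0$ and $mF_\infty$, where $F_0$ and $F_\infty$ are cycles of types $I_d$ and $I_{d'}$.
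\item The other fibres are those of $J$, and $C$ meets only one component of each.
\item $CF_\infty=1$, and $CF_0=1$ if $r=1$. If $r\ge2$, then $C$ meets $F_0$ only at one node, where $F_0=(uu'=0)$ and $C=(u'=u^{r-1})$ in local coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde J$ be the relatively minimal model of the base change $t=s^m$. Let $g$ be the composite of a generator of the Galois group with the translation by $P$. The two commute, so $g$ has order $m$. It permutes cyclically the $m$ disjoint sections $kP$. Let $Z$ be the relatively minimal model of $\tilde J/\langle g\rangle$, and let $C$ be the image of these sections. Over $\C^*$ the action is free. So $C$ is smooth there and (2) holds.

Near $t=0$ we use the Tate uniformization. After a change of the local parameter, the fibre of $J$ is $\C^*/t^{d\Z}$, with coordinate $w$. The fibre of $\tilde J$ over $0$ is a cycle $I_{md}$. The Galois group preserves its components, so $g$ acts on it as a rotation of order $m/r$. If $r=1$, the action is free near this cycle, and (1) and (3) hold over $0$. The same argument applies over $\infty$.

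Suppose that $r\in\{2,3\}$. Then $h=g^{m/r}$ acts by $(s,w)\mapsto(\xi s,\xi^{\pm1}w)$, where $\xi$ is a primitive $r$-th root of unity. Replacing $w$ by $1/w$, we may take the sign to be $+$. The functions $s'=s^r$ and $u=s/w$ are invariant, and they identify the quotient by $h$ with the Tate curve $\C^*/(s')^{(md/r)\Z}$. Its relatively minimal model has a fibre $I_{md/r}$, and it has a chart $uu'=s'$ at one of the nodes. The $r$ sections $w^r=1$ become the curve $u^r=s'$, that is, $u'=u^{r-1}$. The group $\langle g\rangle/\langle h\rangle$ acts on the new cycle by a rotation of order $m/r$, hence freely. This proves (1) and (3).

Finally $e(Z)=12$, so $q(Z)=0$ and $\chi(\mathcal O_Z)=1$.
\end{proof}

Let $F$ be a general fibre. The canonical bundle formula reads
\begin{equation}\label{can}
K_Z+F_0+F_\infty\equiv F,\qquad\text{that is,}\qquad K_Z\equiv\frac{m-r-1}mF.
\end{equation}
So $Z$ is rational for $m=2,3$ and has Kodaira dimension $1$ for $m=4,5$. Also $\rho(Z)=10$, and $C^2=r-m-1$ by adjunction.

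Blow up $r-1$ times the point where $C$ meets the fibre over $0$. Now $C^2=-m$, and $C$ meets transversally one component $B_1$ of the cycle over $0$ and one component $B_2$ of the cycle over $\infty$. The first cycle consists of $B_1$ and the chain $\Gamma$ of the table, where $B_1^2=-1$ if $r\ge2$ and $B_1^2=-2$ if $r=1$. The second consists of the $(-2)$-curve $B_2$ and the chain $[2*(d'-1)]$.

Next blow up a point where $B_1$ meets the first component of $\Gamma$. Then blow up $a-1$ more times, always at the intersection of $B_1$ with the newest exceptional curve. Call the last exceptional curve $E_1$. In the same way make $b$ blow-ups on $B_2$, starting at a node of the second cycle and ending with a curve $E_2$. Let $Y$ be the resulting surface. The multiplicity of $E_1$ in the pull-back of $F_0$ is the number $x$ of the table, and that of $E_2$ in the pull-back of $F_\infty$ is
$$y=b+1.$$

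The curve $C$ and the components of the two cycles other than $E_1,E_2$ form the long chain of Theorem \ref{main} or \ref{others}. For $m=3$ it is
$$[\,2*(a-1),\ 3,\ 5,\ \underset{B_1}{a+1},\ \underset{C}{3},\ \underset{B_2}{b+2},\ 2*7,\ 3,\ 2*(b-1)\,].$$
The $(-1)$-curve $E_1$ joins the left end to $B_1$, and $E_2$ joins the right end to $B_2$. Contract this chain. In the case of $S_2'$, contract also the component of the fibre $I_2$ that misses $C$. By Artin's criterion we obtain a projective surface $S$. We have contracted $C$ and all components but one of every fibre, so $b_2(S)=10-8-1=1$.

\begin{proposition}\label{volume}
The divisor $K_S$ is ample, and
$$K_S^2=\frac{dd'(mxy-ry-x)^2}{n},\qquad n=mdd'x^2y^2-dx^2(d'y-1)-d'y^2(drx-1).$$
Moreover $m-\frac1a-\frac1b<K_S^2<m$.
\end{proposition}

\begin{proof}
We have blown up only nodes of the two cycles. So the first relation in \eqref{can} holds on $Y$, with the reduced cycles in place of $F_0$ and $F_\infty$. Denoting images on $S$ by bars, we get
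$$K_S\equiv\bar F-\bar E_1-\bar E_2\equiv\Big(1-\frac r{mx}-\frac1{my}\Big)\bar F.$$
The coefficient is positive since $x>r$ and $m,y\ge2$. Hence $K_S$ is ample.

In each row of the table, the part of the chain to the left of $C$ has determinant $dx^2$, and this becomes $drx-1$ when $B_1$ is removed. For example, if $m=3$, then
$$|[2*(a-1),3]|=2a+1,\qquad |[2*(a-1),3,5]|=9a+5,$$
and $(a+1)(9a+5)-(2a+1)=(3a+2)^2$. To the right of $C$ the two determinants are $d'y^2$ and $d'y-1$. Thus the whole chain has determinant $n$. By \eqref{cyc},
$$\bar F^2=m^2\beta(C)=m^2dd'x^2y^2/n,$$
and the formula follows.

In each row we also have $9+\sum(-A^2-3)=m$. Put $c_j=1-\alpha(A_j)\in(0,1)$ along the long chain. Then \eqref{Ksq} gives $K_S^2=m-c_1-c_l$. The chain begins with $a-1$ curves of self-intersection $-2$, so $ac_1=c_a<1$. Likewise $bc_l<1$.
\end{proof}

\begin{proposition}
If $m=3$ and $\gcd(x,y)=1$, then $\pi_1(S^0)=1$.
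\end{proposition}

\begin{proof}
Let $p$ be the singular point. The group $G_p\cong\Z/n$ is generated by the meridian $\gamma$ of the right end of the chain, and the meridian of $A_j$ is $\gamma^{v_j}$. In particular, the meridian of $B_2$ is $\gamma^{9y-1}$.

Let $N$ be a regular neighbourhood of the ample curve $\bar E_2$. For $k$ sufficiently divisible, $N\setminus\{p\}$ contains a general member of the very ample system $|k\bar E_2|$. By the Lefschetz theorem, $\pi_1(N\setminus\{p\})\to\pi_1(S^0)$ is onto. Up to homotopy, $N\setminus\{p\}$ is the link of $p$ with an annulus attached along the two meridians just mentioned. So $\pi_1(S^0)$ is generated by $\gamma$ and an element $\lambda$ with $\lambda\gamma\lambda^{-1}=\gamma^{1-9y}$. The finite subgroup $\langle\gamma\rangle$ is therefore normal. It also generates $\pi_1(S^0)$ normally, because $Y$ is simply connected. Hence $\pi_1(S^0)=\langle\gamma\rangle$, and its order divides both $n$ and $9y$.

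The same computation with $E_1$ shows that the order divides $3x$. Since $n\equiv x^2\equiv1\pmod3$, the order is $1$.
\end{proof}

Theorems \ref{main} and \ref{others} are now established. We also obtain the lower bounds in Theorem \ref{sharp}. For fixed $y$, the volume is a rational function of $x$. Its value at $x=0$ is $dr^2\ge m$, and its limit as $x\to\infty$ is
$$\ell(y)=\frac{d'(my-1)^2}{md'y^2-d'y+1}<m.$$
The function is thus not constant, and $\ell(y)$ is an accumulation point of volumes. Since $\ell(y)\to m$, the number $m$ is a double accumulation point of $\K$, and of $\Kr$ if $m\le3$.

\section{Limits of volumes}

Consider a sequence of $\Q$-homology projective planes $X$ with $K_X$ ample and $K_X^2\ge1$. We suppress the index and pass to subsequences freely. By Theorem \ref{bmy}, $K_X^2\le9$ and there are at most five singular points. We may assume that each of them either has a fixed type or is \emph{growing}, which means that $|G_p|\to\infty$.

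Writing $n_A=-A^2$, we have
$$K_X^2=9-L+\sum(1-\alpha(A))(n_A-2),\qquad 1-\alpha(A)\ge\frac{n_A-2}{n_A}.$$
So if $L$ is bounded, then so are the $n_A$, and only finitely many types of singularities occur.

\begin{lemma}\label{short}
Assume that $L\to\infty$. Then the following hold along a subsequence.
\begin{enumerate}
\item Suppose that all the growing points are cyclic. Then $Y$ contains a $(-1)$-curve $E$ with $Ef^*K_X\to0$ and $ED=2$, which meets two disjoint components $A,A'$ lying over growing points. The curve $A$ is an end of its chain, $A'$ is not, and
$$\alpha(A)\to1,\qquad\beta(A)\to1,\qquad\alpha(A')\to0.$$
\item Suppose that there is only one growing point and that it is not cyclic. Then it is dihedral, and $\alpha(A_l)$ tends to $\frac12$ or to $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (2) the number of curves over the growing point tends to infinity. So this point is dihedral and $v_1\to\infty$.

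Choose $t\to\infty$ so slowly that $(K_Y+tf^*K_X)^2=9-L+(2t+t^2)K_X^2<0$. Then $K_Y+tf^*K_X$ is not nef. By the cone theorem it is negative on some $(-1)$-curve $E$. Hence $\varepsilon=Ef^*K_X$ satisfies $0<\varepsilon<1/t$. Put $\varepsilon'=f(E)^2=\varepsilon^2/K_X^2$. We may assume that $\varepsilon$ and $\varepsilon'$ decrease strictly to $0$. List the components of $D$ that meet $E$ as $D_1,\dots,D_k$, each repeated according to its intersection number with $E$. Then
\begin{equation}\label{two}
\sum_i(1-\alpha(D_i))=1+\varepsilon,\qquad\sum_{i,j}\beta(D_i,D_j)=1+\varepsilon'.
\end{equation}
Put $\varphi=\beta-\alpha$. The sum of the two equations is
\begin{equation}\label{sum}
\sum_i(1+\varphi(D_i))+\sum_{i\ne j}\beta(D_i,D_j)=2+\varepsilon+\varepsilon'.
\end{equation}
Over a growing point, $\varphi\ge-1/n$ in the cyclic case by \eqref{cyc}, and $\varphi\ge0$ in the dihedral case by \eqref{dih}. Over a point of fixed type, $1+\varphi\ge\beta$ is bounded below by a positive constant. Therefore at most two of the $D_i$ lie over growing points, and if two do, then $k=2$. We may also assume that the part of the list over the points of fixed type is constant. Since $\varepsilon$ is not constant, some $D_i$ lies over a growing point.

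Suppose that exactly one does, and call it $A$. By \eqref{two}, $\alpha(A)+\varepsilon$ and $\beta(A)-\varepsilon'$ are constant. So $\alpha(A)$ and $\alpha(A)/\beta(A)$ are strictly increasing. But the numbers $\frac1u+\frac1v$ and $\frac1v$, with $u,v$ positive integers, contain no strictly increasing sequence. By \eqref{cyc} and \eqref{dih}, this leaves only the case $A=T$. There $\beta(A_1)$ is bounded, so $\alpha(T)$ tends to $\frac12$ from above. This is again a contradiction.

So the list consists of two curves $A,A'$ over growing points, and \eqref{sum} becomes
\begin{equation}\label{pos}
\varphi(A)+\varphi(A')+2\beta(A,A')=\varepsilon+\varepsilon'>0.
\end{equation}
All three terms on the left tend to $0$. By \eqref{two}, $\beta(A)+\beta(A')\to1$. In particular $A\ne A'$.

(1) An end of a chain of determinant $n$ has $\varphi=-1/n$, and the two ends of one chain have $\beta(A,A')=1/n$. So by \eqref{pos}, $A$ and $A'$ are not both ends. A component that is not an end has $u_j,v_j\ge2$. It therefore satisfies either $\varphi\ge\beta/6$, or $u_j=v_j=2$ and $\beta=4/n$. In both cases $\varphi\to0$ forces $\beta\to0$. Hence exactly one of the two curves, say $A$, is an end, and the limits follow. If $A'$ met $A$, we would have $\beta(A,A')=n_A\beta(A)-1\ge2\beta(A)-1\to1$, which is false.

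(2) By \eqref{dih}, $\varphi(A_j)\to0$ with $j<l$ forces $\beta(A_j)\to0$, and $\varphi(T)\to0$ forces $\beta(T)\to\frac12$. At most one of $A,A'$ is a curve $T$, because $\alpha(T)>\frac12$ and $\alpha(A)+\alpha(A')<1$. So one of them is $A_l$, and $\alpha(A_l)=\beta(A_l)$ tends to $\frac12$ or $1$.
\end{proof}

A \emph{node of order $n\ge1$} of a pair $(X,B)$ is a point at which the pair is the quotient of $(\C^2,\{z_1z_2=0\})$ by an action of type $\frac1n(1,q)$ with $\gcd(n,q)=1$. At such a point $K_X+B$ is Cartier, and the two branches of $B$ have intersection number $1/n$. A node is produced by contracting a negative definite chain of smooth rational curves with a transversal branch of $B$ at each end.

\begin{definition}
Let $X$ be a $\Q$-homology projective plane and $B\subset X$ a reduced curve with rational components.
\begin{enumerate}
\item $(X,B)$ is \emph{of the first kind} if $B$ is irreducible, has one node $P$, and passes through one further singular point $Q$ of $X$, where the pair is a cyclic quotient of $(\C^2,\{z_1=0\})$.
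\item $(X,B)$ is \emph{of the second kind} if $B=B_1+B_2$ has three nodes and each $B_i$ has three branches through them.
\end{enumerate}
In both cases $X$ and $B$ are required to be smooth at the remaining points of $B$. The \emph{volume} of the pair is $V=(K_X+B)^2$.
\end{definition}

Such pairs are log canonical. By adjunction, $(K_X+B)B=1-1/|G_Q|$ in the first case and $(K_X+B)B_i=1$ in the second. So $K_X+B$ is ample. In both cases $e(X\setminus B)=2$. If $V>3$, then by Theorem \ref{bmy} there is at most one singular point $R$ outside $B$, and
\begin{equation}\label{R}
V\le3+3/|G_R|.
\end{equation}
Here and below we put $|G_R|=1$ if there is no such point.

\begin{proposition}\label{limit}
Every double accumulation point $w>3$ of $\K$ is a limit of volumes of pairs $(X,B)$ of the second kind. If $w$ is a double accumulation point of $\Kr$, then the surfaces $X$ can be taken to be rational.
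\end{proposition}

\begin{proof}
All the operations below are birational, so the two cases are proved together.

\emph{Step 1.} Let $z>3$ be the limit of a sequence of distinct numbers $K_S^2$. Then $L\to\infty$. By Theorem \ref{bmy} there is exactly one growing point and at most one other singular point $R$, and $z\le3+3/|G_R|$.

Suppose that the growing point is not cyclic. By \eqref{dih} it contributes $1+\alpha(A_l)$ to the sum in Lemma \ref{bark}, while $R$ contributes an element of $\frac1{|G_R|}\Z$. By Lemma \ref{short}(2), $2|G_R|z$ is an integer. Since $|G_R|\le3/(z-3)$, the numbers $z$ arising in this way have no accumulation point greater than $3$.

Suppose that the growing point is cyclic, with chain $A_1,\dots,A_l$. By Lemma \ref{short}(1), a $(-1)$-curve $E$ joins $A_1$ to some $A_k$ with $2<k<l$. The chain $E,A_1,\dots,A_{k-1}$ is negative definite. Contract it, together with the chain $A_{k+1},\dots,A_l$ and the curves over $R$. These are $L$ curves in all, so the result is a $\Q$-homology projective plane $X$. With the image $B$ of $A_k$, it forms a pair of the first kind.

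We compare the log discrepancies of $S$ and of $(X,B)$ along $A_k,\dots,A_l$. Their difference equals $\alpha(A_k)$ at $A_k$ and satisfies the same linear equations as $v_j$. So it equals $\alpha(A_k)/v_k$ at $A_l$. Lemma \ref{bark}, applied to $D$ and to $D+E$, now gives
$$V-K_S^2=1-\alpha(A_1)-\alpha(A_k)/v_k\longrightarrow0.$$
Thus $z$ is a limit of volumes of pairs of the first kind.

\emph{Step 2.} By Step 1, there is a sequence of pairs $(X,B)$ of the first kind with distinct volumes $V\to w$. Put $c=(K_X+B)B\in[\frac12,1)$. Then $K_X\equiv(V/c-1)B$ is ample, and $K_X^2=(V-c)^2/V>1$. The denominators of the numbers $V$ tend to infinity, so $L\to\infty$. By \eqref{R}, only $P$ and $Q$ can be growing. Let $E,A,A'$ be as in Lemma \ref{short}(1), and let $\tilde B\subset Y$ be the proper transform of $B$.

We have $Ef^*B\to0$. So $E$ misses $\tilde B$, and the coefficient $\delta$ of $A$ in $f^*B$ tends to $0$. If $\tilde B$ met $A$, we would have $\delta\ge\beta(A)\to1$. Hence $A$ is the end of the chain over $Q$ that does not meet $\tilde B$.

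Consider the connected component of $D+\tilde B+E$ that contains $E$. Each of $\tilde B$ and $A'$ has three branches through its double points, and every other component has two. The other components form three chains, possibly empty. They are negative definite, because $E$ is an end of one of them and all the other self-intersections are at most $-2$. Contract these chains and the curves over $R$. Again $L$ curves are contracted, and we obtain a pair of the second kind. By Lemma \ref{bark} its volume is
$$V+1-(\alpha(A)-\delta),$$
which tends to $w$.
\end{proof}

\section{Pairs of the second kind}

In view of Proposition \ref{limit}, the upper bounds in Theorem \ref{sharp} follow from the next statement.

\begin{proposition}\label{bound}
A pair $(X,B)$ of the second kind has volume $V\le5$. If $X$ is rational, then $V\le3$.
\end{proposition}

Assume that $V>3$. Since $\rho(X)=1$ and $(K_X+B)B_i=1$, we have
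$$B_1\equiv B_2,\qquad B_i^2=B_1B_2=1/V,\qquad K_X\equiv(V-2)B_1.$$
Let $n_0,n_1,n_2$ be the orders of the nodes, and put $\theta=1-1/|G_R|$. Theorem \ref{bmy}, applied with empty boundary, gives
\begin{equation}\label{bmyX}
\frac{(V-2)^2}V\le3\Big(\frac1{n_0}+\frac1{n_1}+\frac1{n_2}-\theta\Big).
\end{equation}

Suppose that all three nodes lie on $B_1\cap B_2$. Then $\sum1/n_i=1/V$, so $(V-2)^2\le3-3V\theta$. This forces $\theta=0$. Then $K_X+B$ is Cartier, and $V$ is an integer less than $4$, a contradiction.

So $B_1$ and $B_2$ meet at one node $P_0$, and each $B_i$ has a node $P_i$ of its own, of order $n_i$. It follows that $V=n_0$, and $V\in\{4,5,6\}$ by \eqref{R}. If $R$ exists, then $|G_R|\le3$. It is not of type $\frac13(1,1)$, because Lemma \ref{bark} would then give $V\in\frac13+\Z$. So $R$ is a rational double point. Let $\frac1V(1,q)$, with $0<q<V$, be the type of $P_0$.

\begin{lemma}
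If $q=1$, then $V\le5$ and $X$ is not rational.
\end{lemma}

\begin{proof}
Let $\hat X\to X$ be the minimal resolution of $P_0$, with exceptional curve $C$ of self-intersection $-V$. The proper transforms $\hat B_1,\hat B_2$ are disjoint and numerically equivalent, with $K_{\hat X}\hat B_i=0$ and $C\hat B_i=1$. Since the irregularity is zero, they support two fibres of an elliptic fibration $\hat X\to\PP^1$, say over $0$ and $\infty$. Both have multiplicity $m=\deg(C\to\PP^1)$. The map $C\to\PP^1$ is totally ramified over $0$ and $\infty$, so it is $t=s^m$. All fibres are irreducible, since $\rho(\hat X)=2$.

Let $Z$ be the relatively minimal model. Its fibres over $0$ and $\infty$ are multiples of cycles $I_{d_1}$ and $I_{d_2}$, with $d_i\ge1$. Let $\mu$ be the number of exceptional curves over $R$. From $\rho(Z)=10$ we get
$$d_1+d_2+\mu=10.$$

Let $\tilde X$ be the normalization of $\hat X\times_{\PP^1}C$. The cover $\tilde X\to\hat X$ is \'etale outside $P_1$ and $P_2$. The points above $P_i$ are nodes of a reduced fibre, which is a Cartier divisor, so $K_{\tilde X}$ is Cartier at them. Thus $\tilde X$ has only rational double points, and its minimal resolution $\tilde Z$ is relatively minimal. The fibres of $\tilde Z$ are $I_{md_1}$, $I_{md_2}$, and $m$ copies of every other fibre of $Z$. Hence $\chi(\mathcal O_{\tilde Z})=m$. The curve $C$ splits into $m$ disjoint sections $C_1,\dots,C_m$ of self-intersection $-V$. Therefore $m=V$.

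A section and the fibre components span a lattice of rank
$$2+(md_1-1)+(md_2-1)+m\mu=10m=h^{1,1}(\tilde Z).$$
So the Mordell--Weil group is finite. Over $\C^*$ all the $C_i$ meet the same component of each fibre. Label the components of a cycle $I_N$ in order by $\frac1N\Z/\Z$, and let $x_i,y_i\in\Q/\Z$ be the labels of those met by $C_i$ over $0$ and $\infty$. Put
$$\psi(x)=\{x\}(1-\{x\})=\frac16-\sum_{k\ge1}\frac{\cos2\pi kx}{\pi^2k^2}.$$
Formula \eqref{height}, with $C_j$ as the zero section, gives
$$d_1\psi(x_i-x_j)+d_2\psi(y_i-y_j)=2\qquad(i\ne j).$$
Each sum $\sum_{i,j}\cos2\pi k(x_i-x_j)$ is the square of an absolute value, and it is positive for some $k$. So $\sum_{i,j}\psi(x_i-x_j)<m^2/6$, and likewise for the $y_i$. Summing over all $i\ne j$, we obtain
$$12(m-1)<(d_1+d_2)m\le10m.$$
Hence $m\le5$.

Suppose that $X$ is rational. Then $Z$ has at most one multiple fibre, and we may assume that its fibre over $0$ is reduced. The Galois group then preserves each component of $I_{md_1}$, and it permutes the $C_i$ transitively. So all the $x_i$ are equal, and the same summation gives $12(m-1)<d_2m\le9m$. This contradicts $m=V\ge4$.
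\end{proof}

\begin{lemma}
If $q\ne1$, then $V\le5$ and $X$ is not rational.
\end{lemma}

\begin{proof}
Let $P_i$ be of type $\frac1{n_i}(1,q_i)$, and let $q_iq_i'\equiv1\pmod{n_i}$. Computing $B_i^2=1/V$ on the minimal resolution by means of \eqref{cyc}, we find
\begin{equation}\label{cong}
\frac{q_i+q_i'+2}{n_i}\equiv\frac{1-q^{\pm1}}V\pmod\Z\qquad(i=1,2),
\end{equation}
where $q^{-1}$ is taken modulo $V$.

If $V=6$, then $q=5$, so $3$ divides $n_1$ and $n_2$. This contradicts \eqref{bmyX}.

If $V=5$, then $R$ does not exist and $5$ divides $n_1$ and $n_2$. By \eqref{bmyX}, $n_1=n_2=5$. So $\alpha(A)\ge\frac25$ for every exceptional curve $A$. The coefficient of $A$ in $f^*B$ is $\alpha(A)$, and $K_X\equiv\frac32B$. Hence
$$K_Y\equiv\tfrac32\tilde B+\sum_A\big(\tfrac52\alpha(A)-1\big)A$$
is numerically equivalent to an effective divisor, and $X$ is not rational.

It remains to treat $V=4$ and $q=3$. By \eqref{cong}, $n_i$ is even and $(q_i+1)^2\equiv n_i/2\pmod{n_i}$. So if $2^e$ exactly divides $q_i+1$, then $e\ge1$ and $2^{2e+1}$ exactly divides $n_i$. The order
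$$r_i=n_i/\gcd(n_i,q_i+1)$$
of $B_i$ in the local class group at $P_i$ is therefore divisible by $4$. Since $n_i\ge8$, inequality \eqref{bmyX} gives $\theta=0$ and $\frac1{n_1}+\frac1{n_2}\ge\frac1{12}$. We may assume that $n_1\le24$. Then $n_1$ is $8$ or $24$, and in both cases $r_1=4$.

Suppose that $X$ is rational. Then numerically trivial Cartier divisors are principal, because $\operatorname{Pic}X$ embeds in $\operatorname{Pic}Y$. Thus $K_X+B\sim4B_1$. The class $\tau=B_1-B_2$ has local orders $2,4,r_2$ at $P_0,P_1,P_2$. So it has order $M=r_2$ in the class group, and
\begin{equation}\label{eff}
K_X-\tau\sim2B_1,\qquad K_X-3\tau\sim2B_2.
\end{equation}

Let $\pi:W\to X$ be the connected cyclic cover with $\pi_*\mathcal O_W=\bigoplus_{j\in\Z/M}\mathcal O_X(j\tau)$. It is \'etale over the smooth locus $X^0$. So $W$ has quotient singularities, and its rational cohomology satisfies Poincar\'e duality and has a pure Hodge structure. For a cohomology group with an action of the Galois group, let the subscript $j$ denote the eigenspace with the same character as $\mathcal O_X(j\tau)$. Write $H^k_j=H^k(W,\C)_j$.

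First we claim that
\begin{equation}\label{irr}
H^1_1\ne0\quad\text{and}\quad H^1_3\ne0.
\end{equation}
For odd $j$, the divisor $j\tau$ is not Cartier at any of $P_0,P_1,P_2$. Hence $\sum(-1)^k\dim H^k_j=e(X^0)=0$. Moreover $H^0_j=H^4_j=0$ and $\dim H^1_j=\dim H^3_j$. So $\dim H^2_j=2\dim H^1_j$. For $j=1,3$, the space $H^2_j$ surjects onto $H^2(X,\mathcal O_X(j\tau))$, which is non-zero by \eqref{eff} and Serre duality. This proves the claim.

Let $\Gamma_i$ be the normalization of $\pi^{-1}(B_i)$. As $W$ has rational singularities, its Albanese map is a morphism. A non-constant morphism to an abelian variety cannot contract every component of an ample divisor. So $H^1(W,\C)\to H^1(\Gamma_i,\C)$ is injective for $i=1,2$.

The curve $\Gamma_i$ is a $\Z/M$-cover of $\PP^1$, possibly disconnected, branched over the three points that correspond to the branches of $B_i$ at the nodes. The local monodromies are
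$$g_i,\qquad M/2-g_i,\qquad M/2,$$
where $g_i$ has order $r_i$. By the Chevalley--Weil formula, $H^1(\Gamma_i,\C)_j$ is one-dimensional for odd $j$. It has one of the two Hodge types if $\{jg_i/M\}<\frac12$, and the other one otherwise.

By \eqref{irr} and Galois conjugation, $H^1_j\ne0$ for every unit $j$ modulo $M$. For these $j$ the Hodge types on $\Gamma_1$ and $\Gamma_2$ must therefore agree. On $\Gamma_1$ the type depends only on $j$ modulo $4$, and $g_2$ is a unit. So for a unit $k$ with $0<k<M$, the condition $k<M/2$ depends only on $k$ modulo $4$. Comparing with $k=1$ and $k=M-1$, we see that every unit in $(0,M/2)$ is congruent to $1$ modulo $4$. Write $M=4h$. Since $2h-1$ is a unit, $h$ is odd. If $h\ge5$, then $h-2$ and $h-4$ are units in $(0,M/2)$ that differ modulo $4$. Hence $h=1$ or $h=3$.

Now \eqref{irr} and the injectivity show that $\dim H^1_h=1$. The corresponding character has order $4$, so $H^1_h\oplus H^1_{-h}$ is a two-dimensional rational Hodge substructure, invariant under the Galois group of $\pi$. It defines an equivariant morphism from $W$ onto an elliptic curve. Taking quotients, we obtain a morphism from $X$ onto a curve. This contradicts $\rho(X)=1$.
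\end{proof}

The two lemmas prove Proposition \ref{bound}, and with it Theorem \ref{sharp}.

\end{document}
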